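\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Self-Reducible Easily Countable Sets Are in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set $A$ is easily countable if, for some $k$, a polynomial-time algorithm that is given $k$ words can rule out one of the $k+1$ possibilities for how many of them belong to $A$. By Kummer's cardinality theorem such a set is decidable, but it need not be in P. Beigel, Kummer, and Stephan conjectured that it is in P when it is also self-reducible. Hernich and Nickelsen proved the case $k=2$.

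We prove the conjecture for all $k$ and for adaptive self-reductions. The conclusion holds even if the self-reducible set only Turing reduces to an easily countable set. The proof turns the self-reduction into a two-player game in which one player wins by telling the truth, and shows that the counting algorithm prunes this game to polynomial size.

We then determine exactly which types of partial information about a fixed number of words can replace counting in this stronger statement, relative to every oracle. They are the types in which the remaining candidates never include a maximal chain of the Boolean cube.
\end{abstract}

\section*{Introduction}

A set is \emph{self-reducible} if the membership of a word can be decided in polynomial time from the membership of smaller words \cite{MP79,Ko83}. For example, the satisfiability of a formula, the parity of its number of satisfying assignments, and the truth of a quantified formula are all determined by the two formulas obtained by fixing the first variable. Unfolding a self-reduction gives a tree of polynomial depth and, in general, exponential size. A recurring question in complexity theory is what additional knowledge about the set allows us to avoid exploring the whole tree.

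One source of such knowledge is a \emph{partial information algorithm} \cite{NT03}. It receives $k$ words and outputs a set of candidates, called a \emph{pool}, that includes the correct string of $k$ membership bits. A set is \emph{approximable} if a polynomial-time algorithm can always exclude one of the $2^k$ strings \cite{BKS95}, and is \emph{p-cheatable} if it can always leave at most $k$ of them. A set is \emph{p-selective} if, for two words, the algorithm can always exclude $01$ or $10$ \cite{Sel79}. Self-reducible sets that are p-cheatable are in P \cite{GJY93,ABG03}, and so are self-reducible sets that are p-selective \cite{BT96}. For approximable sets, the corresponding statement fails relative to an oracle \cite{BKS95}.

This paper concerns information about \emph{cardinality}. A set $A$ is \emph{easily $k$-countable} if a polynomial-time algorithm, given $k$ distinct words, outputs a number in $\{0,\ldots,k\}$ that is not the number of those words that are in $A$. It is \emph{easily countable} if this holds for some $k\geq 1$ \cite{HN93}. Without a time bound, Kummer's cardinality theorem says that such an algorithm exists only for decidable sets \cite{Kum92}. The direct polynomial-time analogue is false, since there are p-cheatable sets outside P \cite{AG88}.

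Beigel, Kummer, and Stephan showed that easily countable sets are nevertheless weak oracles: Turing reductions to them can be made non-adaptive, and none of them is NP-hard under Turing reductions unless $\Ptime=\NP$ \cite{BKS95}. They conjectured that the cardinality theorem does hold in polynomial time for self-reducible sets:
\begin{quote}
\emph{Every self-reducible easily countable set is in $\Ptime$.}
\end{quote}
Hernich and Nickelsen confirmed this for easily $2$-countable sets \cite{HN05,Her05}. To our knowledge, the conjecture has remained open for every $k\geq 3$.

We prove the conjecture, in a form that is stronger in two ways. First, the two assumptions may concern different sets: it suffices that the self-reducible set $A$ Turing reduces to an easily countable set $B$. Second, counting may be replaced by any \emph{chain-free} information, meaning that no pool contains all the strings along a monotone path from $0^k$ to $1^k$. We also show that this is the exact boundary. For every other type of partial information, the statement about $A$ and $B$ fails relative to an oracle, and it fails without an oracle if $\UP\setminus\Ptime$ contains a tally set. Table~\ref{tab results} places the results next to the earlier ones.

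\begin{table}[htb]
\centering
\begin{tabular}{lcc}
\toprule
type of information & about $A$ itself & about some $B$ with $A\in\Ptime^B$\\
\midrule
easily $2$-countable & yes \cite{HN05} & yes (Cor.~\ref{cor conj})\\
easily $k$-countable, $k\geq 3$ & yes (Cor.~\ref{cor conj}) & yes (Cor.~\ref{cor conj})\\
chain-free & yes (Th.~\ref{thm main}) & yes (Th.~\ref{thm main})\\
\midrule
p-selective & yes \cite{BT96} & no \cite{BKS95}\\
approximable & no \cite{BKS95} & no \cite{BKS95}\\
\bottomrule
\end{tabular}
\caption{Does the information put a self-reducible set $A$ in P? Here, ``no'' means that there is a counterexample relative to an oracle.}
\label{tab results}
\end{table}

The difficulty is that a self-reduction may need the answers to all its queries, and counting information need not make any of these queries redundant. We therefore do not prune the self-reduction tree. We prune the tree of a game in which two players disagree about the input, state their beliefs about $B$, and follow their first disagreement down the self-reduction. A player loses as soon as her statements cannot be extended to an assignment that respects the pools on all the words seen so far, \emph{including the words seen in other branches of the game}. This never harms a truthful player. On the other hand, whenever the surviving plays fork, one of the two branches lowers a rank whose initial value depends only on $k$. Hence only polynomially many plays survive.

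The ingredients have separate histories. Following a disagreement between two provers is the basic technique of refereed games \cite{FK97}, and it was applied to self-reducible sets in \cite{CCHO05,Hir15}. There, the provers are given as oracles or circuits. Here no prover is given, and we search through the behaviors of both. The rank is built from the Littlestone dimension \cite{Lit88}. That deep trees contain long ladders goes back to Shelah and Hodges \cite{Hod81}. A lemma of this kind is the core of Kummer's theorem, and Beigel, Kummer, and Stephan used the same combinatorics to prune the computation tree of a single oracle machine \cite{BKS95}. Our contribution is the two-player pruning procedure of Theorem~\ref{thm game} and its use for self-reductions. We include proofs of the tree lemmas that it needs.

\section{Preliminaries}

Words are over $\Sigma=\bits$. We identify a set $A\subseteq\Sigma^*$ with its characteristic function. We write $A\in\Ptime^B$ if $A$ is decided in polynomial time with an oracle for the set or function $B$. Polynomial-time oracle machines are clocked, so they output a bit within their time bound whatever answers they receive.

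\subsection{Self-reducibility}

Let $M$ be a deterministic polynomial-time oracle machine that decides $A$ when its oracle is $A$. We write $w\to y$ if $M$, with input $w$ and oracle $A$, queries $y$. The machine $M$ is a \emph{self-reduction} for $A$ if there is a polynomial $r$ such that every sequence $w_0\to w_1\to\cdots\to w_j$ satisfies $j\leq r(|w_0|)$ and $|w_j|\leq r(|w_0|)$. A set is \emph{self-reducible} if it has a self-reduction.

The definition covers machines that query only words shorter than their input. More generally, it covers Turing self-reducibility with respect to a polynomially well-founded and length-related order \cite{MP79,Ko83}. We do not need the order to be efficiently computable.

\subsection{Partial information}

For $k\geq 1$, a \emph{$k$-pool} is a subset of $\bits^k$. A \emph{$k$-adviser} for a set $B$ is a function $f$ that maps every tuple $\tuple{x_1,\ldots,x_k}$ of distinct words to a $k$-pool such that
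\[
B(x_1)\cdots B(x_k)\in f(x_1,\ldots,x_k).
\]
A \emph{full chain} is a set of $k+1$ strings in $\bits^k$ that is totally ordered by the coordinatewise order. Equivalently, it is obtained from $\{1^j0^{k-j}:0\leq j\leq k\}$ by permuting the coordinates. A pool is \emph{chain-free} if it has no full chain as a subset, and an adviser is chain-free if all its values are.

A full chain has one string of each weight $0,\ldots,k$. So, for each $j\in\{0,\ldots,k\}$, the pool of strings whose weight is not $j$ is chain-free. It follows that every easily $k$-countable set has a chain-free $k$-adviser that is computable in polynomial time. Pools of size at most $k$ are chain-free too, and so are Hamming balls of radius less than $k/2$.

For a finite set $X$ of words, a \emph{labeling} of $X$ is a function $h:X\to\bits$. It is \emph{admissible} for $f$ if $h(x_1)\cdots h(x_k)\in f(x_1,\ldots,x_k)$ for all distinct $x_1,\ldots,x_k\in X$. Let $H_f(X)$ denote the set of admissible labelings. The restriction of $B$ to $X$ is admissible. Also, the restriction of an admissible labeling to a subset of $X$ is admissible.

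\begin{exa}\label{exa two}
Let $k=2$ and $|X|=n\geq 2$. Suppose first that $f$ always excludes $11$, that is, the count $2$. Then $H_f(X)$ consists of the $n+1$ labelings with at most one $1$. No word of $X$ is redundant: for each $x\in X$, two admissible labelings differ only on $x$.

Suppose now that $X$ is linearly ordered and that, for $x<y$, the adviser excludes only the case that $x$ is labeled $0$ and $y$ is labeled $1$. This is p-selective information, and it is not chain-free. The admissible labelings are the $n+1$ initial segments of $X$.

Thus, the number of admissible labelings does not distinguish between the two advisers. The next section describes a measure that does.
\end{exa}

\section{Properties of Admissible Labelings}

We need two facts about $H_f(X)$ for a chain-free adviser $f$. Its Littlestone dimension is bounded independently of $X$, and its members can be listed efficiently.

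\subsection{Dimension and ladders}

Let $H$ be a nonempty set of labelings of a finite set $X$. For $x\in X$ and $b\in\bits$, let $H[x,b]=\{h\in H:h(x)=b\}$. The word $x$ \emph{splits} $H$ if both $H[x,0]$ and $H[x,1]$ are nonempty. For $Y\subseteq X$, the \emph{Littlestone dimension} of $H$ over $Y$ is defined by induction on $|H|$. If no word of $Y$ splits $H$, then $\dim_Y(H)=0$. Otherwise,
\[
\dim_Y(H)=1+\max_{x\in Y\text{ splits }H}\ \min_{b\in\bits}\ \dim_Y(H[x,b]).
\]
In Example~\ref{exa two}, the dimension over $X$ is $1$ for the first adviser and $\lfloor\log_2(n+1)\rfloor$ for the second. We use two basic properties.
\begin{description}
\item[(D1)] If $\emptyset\neq H'\subseteq H$, then $\dim_Y(H')\leq\dim_Y(H)$.
\item[(D2)] If $x\in Y$ splits $H$, then $\dim_Y(H[x,b])\leq\dim_Y(H)-1$ for some $b\in\bits$.
\end{description}
Property (D1) follows by induction on $|H|$, because a word that splits $H'$ also splits $H$. Property (D2) is immediate from the definition.

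\begin{lem}\label{lem subadd}
If $Y=Y_0\cup Y_1$, then $\dim_Y(H)\leq\dim_{Y_0}(H)+\dim_{Y_1}(H)$.
\end{lem}
\begin{proof}
We use induction on $|H|$. The claim is trivial if $\dim_Y(H)=0$. Otherwise, let $x$ attain the maximum in the definition of $\dim_Y(H)$. By symmetry, assume that $x\in Y_0$. By (D2), there is $b$ such that $H'=H[x,b]$ satisfies $\dim_{Y_0}(H')\leq\dim_{Y_0}(H)-1$. By the choice of $x$, the induction hypothesis, and (D1),
\[
\dim_Y(H)\leq 1+\dim_Y(H')\leq 1+\dim_{Y_0}(H')+\dim_{Y_1}(H')\leq\dim_{Y_0}(H)+\dim_{Y_1}(H).\qedhere
\]
\end{proof}

A \emph{$k$-ladder} of $H$ in $Y$ consists of words $x_1,\ldots,x_k\in Y$ and labelings $h_0,\ldots,h_k\in H$ such that $h_j(x_i)=1$ iff $i\leq j$. The words of a ladder are necessarily distinct, and the labelings form a full chain on them. The next lemma is the tree-to-ladder lemma of Shelah and Hodges \cite{Hod81}. The induction is the one used in \cite{ALMM19}; see also \cite{HL26}.

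\begin{lem}\label{lem ladder}
For every $k\geq 0$, if $\dim_Y(H)\geq 2^k-1$, then $H$ has a $k$-ladder in $Y$.
\end{lem}
\begin{proof}
For $k=0$, any member of $H$ is a ladder. Let $k\geq 1$. Fix some $h\in H$, and let $Y_c=\{y\in Y:h(y)=c\}$ for $c\in\bits$. By Lemma~\ref{lem subadd}, there is $c$ with $\dim_{Y_c}(H)\geq 2^{k-1}$. Hence, some $x\in Y_c$ splits $H$ into two parts whose dimensions over $Y_c$ are both at least $2^{k-1}-1$. By the induction hypothesis, $H[x,1-c]$ has a $(k-1)$-ladder in $Y_c$, with words $y_1,\ldots,y_{k-1}$ and labelings $g_0,\ldots,g_{k-1}$.

The labeling $h$ has the value $c$ on $x$ and on all the words $y_i$, whereas every $g_j$ has the value $1-c$ on $x$. If $c=0$, then the words $x,y_1,\ldots,y_{k-1}$ and the labelings $h,g_0,\ldots,g_{k-1}$ form a $k$-ladder. If $c=1$, then the words $y_1,\ldots,y_{k-1},x$ and the labelings $g_0,\ldots,g_{k-1},h$ do.
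\end{proof}

\subsection{Chain-free advisers}

\begin{lem}\label{lem admissible}
Let $f$ be a chain-free $k$-adviser for some set, and let $X$ be a set of $n$ words of length at most $\ell$.
\begin{enumerate}
\item $\dim_X(H_f(X))\leq 2^k-2$.
\item With an oracle for $f$, the set $H_f(X)$ can be computed in time $(n+2)^{O(k)}\cdot(\ell+1)^{O(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $H_f(X)$ had a $k$-ladder with words $x_1,\ldots,x_k$, then $f(x_1,\ldots,x_k)$ would contain a full chain. The first claim thus follows from Lemma~\ref{lem ladder}.

For the second claim we use the Sauer--Shelah lemma \cite{Sau72}: a set of labelings of an $n$-element set that does not realize all $2^k$ patterns on any $k$ elements has at most $\sum_{i<k}\binom{n}{i}\leq(n+1)^{k-1}$ members. A chain-free pool is not all of $\bits^k$, so this bounds $|H_f(X')|$ for every $X'\subseteq X$.

We start with $X'=\emptyset$ and add the words of $X$ one at a time. When $x$ is added, we extend each member of $H_f(X')$ in both ways, and keep the extensions that pass the at most $n^k$ admissibility tests. Restrictions of admissible labelings are admissible, so the result is exactly $H_f(X'\cup\{x\})$. In total, we test at most $2n(n+1)^{k-1}$ labelings, which gives the time bound.
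\end{proof}

\section{The Complexity of Query Games}

A \emph{query game} is a tuple $\G=\tuple{m,\own,\ask,\win}$, played by Player~$0$ and Player~$1$. Its \emph{positions} are the bit strings of length at most $m$, and the initial position is the empty string $\epsilon$. A position $p$ with $|p|<m$ has an owner $\own(p)\in\bits$ and a query $\ask(p)\in\Sigma^*$. The owner answers the query with a bit $b$, and the game moves to $pb$. A position $p$ of length $m$ has a winner $\win(p)\in\bits$.

The \emph{claims} of Player~$\sigma$ in a position $p$ are the pairs $\tuple{\ask(p'),b}$ such that $p'b$ is a prefix of $p$ and $\own(p')=\sigma$. A labeling, or a set, $h$ \emph{satisfies} a claim $\tuple{w,b}$ if $h(w)=b$. Player~$\sigma$ is \emph{$B$-truthful} in $p$ if $B$ satisfies all her claims in $p$. She \emph{wins $\G$ $B$-truthfully} if she is the winner of every position of length $m$ in which she is $B$-truthful. Nothing is assumed here about her opponent, who may even give different answers to the same query.

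We want to identify a player who wins $B$-truthfully when we have an adviser for $B$ and no access to $B$ itself. We expand the game level by level, and stop a play when the claims of one player conflict with the adviser. It is important that claims are tested against the words of all the branches together. This places all the surviving plays inside one set of labelings, to which Lemma~\ref{lem admissible} applies.

\begin{thm}\label{thm game}
There is a deterministic algorithm with the following property. Let $f$ be a chain-free $k$-adviser for a set $B$, and let $\G=\tuple{m,\own,\ask,\win}$ be a query game whose queries have length at most $\ell$. Given $k$, $m$, and oracles for $f$, $\own$, $\ask$, and $\win$, the algorithm runs in time
\[
(m+2)^{O(k2^k)}\cdot(\ell+1)^{O(1)},
\]
and if Player~$\tau$ wins $\G$ $B$-truthfully, then it outputs $\tau$.
\end{thm}
\begin{proof}
The algorithm constructs sets $L_t\subseteq\bits^t$ of \emph{live} positions and sets $X_t$ of words. Initially, $L_0=\{\epsilon\}$ and $X_0=\emptyset$. For $t=0,\ldots,m-1$, it performs the following steps.
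\begin{enumerate}
\item Set $X_{t+1}=X_t\cup\{\ask(p):p\in L_t\}$, and compute $H_f(X_{t+1})$.
\item For each $p\in L_t$ and $b,\sigma\in\bits$, declare Player~$\sigma$ \emph{exposed} in $pb$ if no labeling in $H_f(X_{t+1})$ satisfies all her claims in $pb$.
\item If neither player is exposed in $pb$, put $pb$ in $L_{t+1}$. Otherwise, make $pb$ a \emph{cut position}. Its winner is Player~$1$ if Player~$0$ is exposed in it, and is Player~$0$ otherwise.
\end{enumerate}
Every prefix of a live position is live. Hence, all the claims in $pb$ concern words in $X_{t+1}$, and the second step is well defined.

The live positions and the cut positions form a finite game tree $\G'$. Its leaves are the cut positions and the positions in $L_m$, and the latter keep their winners from $\G$. Every other position has both its children in $\G'$, and keeps its owner. The algorithm solves $\G'$ by backward induction and outputs the player who has a winning strategy in it.

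\medskip\noindent\emph{Correctness.}
Suppose that Player~$\tau$ wins $\G$ $B$-truthfully, and let her answer according to $B$ in $\G'$. For every $t$, the restriction of $B$ to $X_t$ belongs to $H_f(X_t)$. So she is not exposed in any position of the resulting play, whatever her opponent does. If the play ends in a cut position, then only her opponent is exposed there, and she wins. If it ends in $L_m$, then she wins because she is $B$-truthful. Thus, she has a winning strategy in $\G'$, and the output is $\tau$.

\medskip\noindent\emph{The number of live positions.}
Let $d=2^k-2$. We show that for all $t\leq m$,
\begin{equation}\label{eq live}
|L_t|\ \leq\ \sum_{i=0}^{2d}\binom{t}{i}\ \leq\ (t+1)^{2d}.
\end{equation}
Fix $t$, and let $T$ be the set of prefixes of positions in $L_t$. For $p\in T$ and $\sigma\in\bits$, let $H_\sigma(p)$ be the set of labelings in $H_f(X_t)$ that satisfy the claims of Player~$\sigma$ in $p$. The domain is $X_t$ for all $p\in T$, regardless of the length of $p$. Both $H_0(p)$ and $H_1(p)$ are nonempty, since $p$ has an extension in $L_t$. We define
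\[
\rank(p)=\dim_{X_t}(H_0(p))+\dim_{X_t}(H_1(p)).
\]
By Lemma~\ref{lem admissible} and (D1), we have $0\leq\rank(p)\leq 2d$, and the rank does not increase along a path in $T$.

Call $p\in T$ a \emph{fork} if both $p0$ and $p1$ are in $T$. Let $p$ be a fork with owner $\sigma$ and query $w$. Then $w\in X_t$, and for both values of $b$,
\[
H_\sigma(pb)=H_\sigma(p)[w,b]\qquad\text{and}\qquad H_{1-\sigma}(pb)=H_{1-\sigma}(p).
\]
In particular, $w$ splits $H_\sigma(p)$. By (D2), some child of $p$ has a smaller rank than $p$. Choose one such child and call it the \emph{light} child of $p$.

For $q\in L_t$, let $I(q)\subseteq\{0,\ldots,t-1\}$ be the set of lengths of the forks at which the path from $\epsilon$ to $q$ moves to the light child. Each such move lowers the rank, so $|I(q)|\leq 2d$. Now let $q$ and $q'$ be distinct positions in $L_t$. Their longest common prefix $p$ is a fork, and exactly one of them extends its light child. Hence, $|p|$ belongs to exactly one of $I(q)$ and $I(q')$. The map $I$ is therefore injective, and (\ref{eq live}) follows.

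\medskip\noindent\emph{Running time.}
By (\ref{eq live}), the number of live positions, and hence also $|X_m|$, is at most $(m+1)^{2d+1}$. There are at most twice as many cut positions. By Lemma~\ref{lem admissible}, each set $H_f(X_{t+1})$ is computed in time $(m+2)^{O(k2^k)}\cdot(\ell+1)^{O(1)}$. Exposure is tested by scanning this set, and backward induction takes time polynomial in the size of $\G'$. The stated bound follows.
\end{proof}

\section{The Complexity of Self-Reducible Sets}

We now express membership in a self-reducible set as a query game. A referee keeps a single word on which the players disagree, and runs the self-reduction on it. If one player is truthful, then every answer on which the players agree is correct, and the referee need not verify it. The first answer on which they disagree gives a smaller word to argue about. This is the standard protocol for competing provers (cf.~\cite{CCHO05,Hir15}), composed with a reduction to $B$.

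\begin{lem}\label{lem referee}
Let $A$ be self-reducible, and let $A\in\Ptime^B$. There are a polynomial $m$ and query games $\G_x=\tuple{m(|x|),\own_x,\ask_x,\win_x}$, for $x\in\Sigma^*$, such that the following hold.
\begin{enumerate}
\item The functions $\own_x$, $\ask_x$, and $\win_x$ are computable from $x$ and the position in time polynomial in $|x|$.
\item Player~$A(x)$ wins $\G_x$ $B$-truthfully.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be a self-reduction for $A$, with polynomial $r$, and let $R$ be a polynomial-time machine that decides $A$ with oracle $B$. To obtain the \emph{opinion} of a player on a word $y$, the referee runs $R$ on $y$, lets that player answer the oracle queries, and takes the output of $R$.

The referee maintains a \emph{disputed word} $w$ and two different bits $a_0$ and $a_1$, where $a_\sigma$ is the value that Player~$\sigma$ defends for $A(w)$. Initially, $w=x$, $a_0=0$, and $a_1=1$. In each round, the referee starts a simulation of $M$ on $w$. Whenever $M$ queries a word $y$, the referee obtains the opinions $b_0$ and $b_1$ of the two players on $y$.
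\begin{itemize}
\item If $b_0=b_1$, the simulation continues with this answer.
\item If $b_0\neq b_1$, the simulation is abandoned, and a new round starts with $w=y$, $a_0=b_0$, and $a_1=b_1$.
\end{itemize}
If the simulation ends with output $c$, then the player $\sigma$ with $a_\sigma=c$ wins.

Let $\tau=A(x)$, and consider any run in which Player~$\tau$ answers according to $B$. Her opinion on each word $y$ is then $A(y)$. Hence, $a_\tau=A(w)$ in every round, and every answer passed to $M$ is correct. This has two consequences. First, if a simulation ends, then its output is $A(w)=a_\tau$, and Player~$\tau$ wins. Second, the successive disputed words form a sequence $x=w_0\to w_1\to\cdots$. So there are at most $r(|x|)+1$ rounds, each on a word of length at most $r(|x|)$. As $M$ and $R$ are clocked, there is a polynomial $m$ such that every such run ends within $m(|x|)$ steps, regardless of the answers of the other player.

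To define $\G_x$, stop the referee after $m(|x|)$ steps, and let Player~$0$ win if no winner has been declared by then. The referee asks at most $m(|x|)$ queries. We pad them to exactly $m(|x|)$ by asking Player~$0$ about the empty word and ignoring her answers. The functions $\own_x$, $\ask_x$, and $\win_x$ are computed by running the referee with the bits of the position as the answers, which proves the first claim. The time limit does not affect the runs in which Player~$\tau$ is truthful, which proves the second.
\end{proof}

Combining the lemma with Theorem~\ref{thm game}, we find that every chain-free adviser for $B$ is at least as hard to compute as $A$.

\begin{thm}\label{thm main}
Let $A$ be self-reducible, let $A\in\Ptime^B$, and let $f$ be a chain-free $k$-adviser for $B$. Then $A\in\Ptime^f$. In particular, if $f$ is computable in polynomial time, then $A\in\Ptime$. The theorem holds relative to every oracle.
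\end{thm}
\begin{proof}
On input $x$, run the algorithm of Theorem~\ref{thm game} on the game $\G_x$ of Lemma~\ref{lem referee}. Player~$A(x)$ wins this game $B$-truthfully, so the output is $A(x)$. The depth of the game and the length of its queries are polynomial in $|x|$, its three functions are computable in polynomial time, and $k$ is a constant. Hence the running time is polynomial.

If $M$ and $R$ have access to an additional oracle $Z$, then the referee uses $Z$ when simulating them, and nothing else changes.
\end{proof}

Easily countable sets have polynomial-time chain-free advisers, and every set in P is both self-reducible and easily $1$-countable. We thus obtain the conjecture of Beigel, Kummer, and Stephan.

\begin{cor}\label{cor conj}
Every self-reducible set that is polynomial-time Turing reducible to an easily countable set is in $\Ptime$. In particular, a set is in $\Ptime$ iff it is self-reducible and easily countable.
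\end{cor}

For example, the formulas with an odd number of satisfying assignments form a self-reducible $\oplus\Ptime$-complete set. So no easily countable set is $\oplus\Ptime$-hard under Turing reductions, unless $\oplus\Ptime=\Ptime$.

Since Theorem~\ref{thm main} uses the adviser only as an oracle, it also applies to randomized algorithms. A uniformly random number in $\{0,\ldots,k\}$ equals the correct count with probability $1/(k+1)$. Avoiding the correct count noticeably more often than this is already enough.

\begin{cor}\label{cor random}
Let $A$ be self-reducible, let $A\in\Ptime^B$, let $k\geq 1$, and let $s$ be a positive polynomial. Suppose that a randomized polynomial-time algorithm, given any $k$ distinct words of total length $n$, outputs a number in $\{0,\ldots,k\}$ that equals the number of these words in $B$ with probability at most $\frac{1}{k+1}-\frac{1}{s(n)}$. Then $A\in\BPP$.
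\end{cor}
\begin{proof}
We run the algorithm of Theorem~\ref{thm main} on $x$. It makes at most $N$ calls to the adviser, where $N\geq 1$ is polynomial in $|x|$ and independent of the adviser. To answer a new call on words of total length $n$, we run the randomized algorithm $\lceil s(n)^2\ln(3N)\rceil$ times, take a most frequent output $j$, and return the pool of strings whose weight is not $j$. A repeated call receives its earlier answer.

The relative frequency of $j$ is at least $1/(k+1)$. By Hoeffding's inequality, the correct count reaches this frequency with probability at most $e^{-2\ln(3N)}\leq 1/(3N)$. So with probability at least $2/3$, no call excludes the correct count. In this case, the answers agree with some chain-free adviser for $B$, and the algorithm outputs $A(x)$ within its time bound. We stop every run that exceeds this bound.
\end{proof}

\section{Other Types of Partial Information}

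We show that chain-freeness cannot be weakened in Theorem~\ref{thm main}. A \emph{$k$-family} is a set $\D$ of $k$-pools that is closed under taking subsets of pools and under permuting coordinates. Let $\Ptime[\D]$ be the class of sets that have a polynomial-time $k$-adviser with values in $\D$.

A \emph{selector} for $B$ is a function that chooses one word out of any two distinct words, and chooses a member of $B$ whenever at least one of the two is in $B$. A set is p-selective iff it has a polynomial-time selector. The following observation is standard.

\begin{lem}\label{lem selective}
If some pool of the $k$-family $\D$ contains a full chain, then $\Ptime[\D]$ contains all p-selective sets.
\end{lem}
\begin{proof}
By its closure properties, $\D$ contains every full chain. Given $k$ distinct words and a selector for $B$, draw an edge from $x$ to $y$ if the selector chooses $x$ out of $\{x,y\}$. Such an edge means that $B(x)\geq B(y)$. The resulting tournament has a Hamiltonian path, which we find by trying the $k!$ orders. Along this path, the membership bits form a string $1^j0^{k-j}$. The adviser returns the corresponding full chain.
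\end{proof}

A single p-selective set can store an arbitrary infinite sequence of bits, by means of Selman's left cuts \cite{Sel79}. We use it to store unique witnesses. Recall that a \emph{tally} set is a subset of $1^*$, and that UP consists of the sets that have an NP verifier with at most one witness for each input.

\begin{lem}\label{lem tally}
If $\UP\setminus\Ptime$ contains a tally set, then there are a self-reducible set $A\notin\Ptime$ and a p-selective set $B$ such that $A\in\Ptime^B$.
\end{lem}
\begin{proof}
Let $U$ be such a tally set. By padding, we may assume that its verifier accepts, for each $1^n$, at most one witness, of length exactly $e(n)$ for a polynomial $e$. Let
\[
A=\{\tuple{1^n,u}: 1^n\text{ has a witness, and $u$ is a prefix of it}\}.
\]
On input $\tuple{1^n,u}$ with $|u|<e(n)$, a self-reduction for $A$ accepts iff $\tuple{1^n,u0}$ or $\tuple{1^n,u1}$ is in $A$. If $|u|=e(n)$, it runs the verifier. It rejects all other inputs. Since $1^n\in U$ iff $\tuple{1^n,\epsilon}\in A$, we have $A\notin\Ptime$.

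Let $z_n=1y$ if $1^n$ has the witness $y$, and let $z_n=0^{e(n)+1}$ if it has none. Let $\zeta=z_0z_1z_2\cdots$, and let $B$ be the set of words $w$ such that $w0^\omega\leq\zeta$ in the lexicographic order. Choosing the word $w$ with the smaller $w0^\omega$, with ties broken by length, is a polynomial-time selector for $B$. If $u$ is a prefix of $\zeta$, then the next bit of $\zeta$ is $1$ iff $u1\in B$. Hence $z_0,\ldots,z_n$ can be computed with oracle $B$ in time polynomial in $n$, and so $A\in\Ptime^B$.
\end{proof}

\begin{thm}\label{thm dichotomy}
Let $\D$ be a $k$-family. Of the following conditions, (C1) and (C2) are equivalent and imply (C3). If $\UP\setminus\Ptime$ contains a tally set, then all three are equivalent.
\begin{description}
\item[(C1)] Every pool in $\D$ is chain-free.
\item[(C2)] Condition (C3) holds relative to every oracle.
\item[(C3)] Every self-reducible set that is polynomial-time Turing reducible to a set in $\Ptime[\D]$ is in $\Ptime$.
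\end{description}
\end{thm}
\begin{proof}
By Theorem~\ref{thm main}, (C1) implies (C2). Taking the empty oracle shows that (C2) implies (C3).

Assume that (C1) fails. If $\UP\setminus\Ptime$ contains a tally set, then (C3) fails by Lemmas~\ref{lem selective} and~\ref{lem tally}. The proofs of both lemmas relativize. The diagonalization of Baker, Gill, and Solovay \cite{BGS75} gives an oracle $Z$ with at most one word of each length such that the tally set $\{1^n:Z\cap\Sigma^n\neq\emptyset\}$ is not in $\Ptime^Z$. This set is in $\UP^Z$. Hence (C3) fails relative to $Z$, and so (C2) fails without any assumption.
\end{proof}

The implication from (C2) to (C1) can also be derived from the oracle of \cite{BKS95}, relative to which a self-reducible set outside P reduces to a p-selective set with only two queries. The new part of the equivalence is the implication from (C1) to (C2).

\section{Discussion}

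For self-reducible sets, the ability to exclude one value of the cardinality function is as strong as the ability to decide membership. The only property of self-reductions that we used is Lemma~\ref{lem referee}. Theorem~\ref{thm game} applies equally to any efficiently described game of polynomial depth whose winner has a winning strategy that is computable in polynomial time from an easily countable set.

Two questions remain. The first concerns the exponent $O(k2^k)$, which we do not claim to be optimal. It comes from Lemma~\ref{lem ladder}, and any bound $d\geq 1$ on the Littlestone dimension of sets of labelings with no $k$-ladder gives the exponent $O(kd)$ with the same algorithm. The dependence matters when $k$ is allowed to grow with the length of the input.

The second concerns information about the self-reducible set itself, that is, the case $A=B$. Theorem~\ref{thm dichotomy} does not classify this case. Chain-free information suffices there, but so does p-selective information \cite{BT96}, whereas approximability does not suffice relative to some oracle \cite{BKS95}. We leave open which families $\D$ have the property that, relative to every oracle, all self-reducible sets in $\Ptime[\D]$ are in P.

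\end{document}
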